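\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cI}{\mathcal I}
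\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\imp}{\mathrm{impr}}
\newcommand{\Si}{\mathrm{Si}}

\begin{document}

\title[The Yoshida pole criterion]{A short proof of the Yoshida pole criterion for $\GSp(4)\times\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutierrez Terradillos, Omil-Pazos and Rivero proved that the poles of two improved $p$-adic $L$-functions for $\GSp_4\times\GL_2$ characterize Yoshida lifts. We give a shorter proof under the same hypotheses. The main step is to show that a nonzero period cannot vanish on the vectors that the construction prescribes at $p$ and at infinity. We deduce this from the invariance of the period, by counting weights at infinity and by restricting to an open orbit at $p$. The critical regions (F) and (D) are treated together.
\end{abstract}

\maketitle
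\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A pole of the degree-eight $L$-function of $\GSp_4\times\GL_2$ signals a Yoshida lift, and its residue is governed by a period over $H=\GL_2\times_{\GL_1}\GL_2$. A $p$-adic version of this fact was found in \cite{GOR}. In each of the critical regions (F) and (D), a coherent class on the Siegel threefold is paired with a Hida family and with the ordinary Eisenstein family. The latter has a pole in weight zero whose residue is a constant, so the residue of the pairing is a value of the same period.

The construction leaves no choice of vectors at $p$ or at infinity. One must therefore prove that these particular vectors detect the period. In \cite{GOR} this is read off from explicit values of local zeta integrals. We prove directly that they detect every nonzero $H$-invariant functional.

\subsection{The distinguished period}
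We make the following assumption throughout.
\begin{enumerate}[label=(H\arabic*),series=hyp]
\item\label{H1} $\Pi$ is a unitary, globally generic, cuspidal representation of $G=\GSp_4$ over $\Q$, and $\Pi_\infty$ is the generic discrete series of weight $(k_1,k_2)$, where $k_1\ge k_2\ge3$. The unitary cuspidal representation $\Sigma$ of $\GL_2$ comes from a newform of weight $c_0=k_1-k_2+2$, and $\omega_\Pi\omega_\Sigma=1$.
\end{enumerate}
The pair $(\Pi,\Sigma)$ is \emph{distinguished} if the functional
\[
\cI(\Psi,F)=\int_{Z_G(\A)H(\Q)\backslash H(\A)}\Psi(h)F(h_2)\,dh
\]
on $\Pi\otimes\Sigma$ is nonzero. A \emph{Yoshida lift} is the theta lift, from split $\mathrm{GSO}_4$, of two distinct cuspidal representations of $\GL_2$ with the same central character. These are its \emph{constituents}.

\subsection{The poles of the improved functions}
The remaining hypotheses of \cite[Theorem 1]{GOR} are as follows.
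\begin{enumerate}[resume*=hyp]
\item\label{H2} $\Pi$ and $\Sigma$ are unramified and Borel ordinary at $p$. They are the specializations, at points $P$ and $Q_0$, of ordinary families $\underline\Pi$ and $\underline\Sigma$ which satisfy classical control there. The weight map of $\underline\Sigma$ is \'etale at $Q_0$, and the Eisenstein characters are trivial at $Q_0$.
\item\label{H3} At each finite place, Novodvorsky's $L$-factor of $\Pi\times\Sigma$ equals the Langlands factor.
\end{enumerate}
Section~\ref{sec:improved} spells out the control hypothesis and recalls the improved functions $L_p^{(\diamond),\imp}(\Pi\times\underline\Sigma)$, for $\diamond\in\{F,D\}$. They are meromorphic near $Q_0$ and depend on tame test data.

\begin{maintheorem}[{\cite[Theorem 1]{GOR}}]\label{thm:main}
Assume \ref{H1}--\ref{H3}. The tame data can be chosen so that the following statements are equivalent:
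\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_0$ is a pole of $L_p^{(F),\imp}(\Pi\times\underline\Sigma)$;
\item $Q_0$ is a pole of $L_p^{(D),\imp}(\Pi\times\underline\Sigma)$;
\item $\Pi$ is a Yoshida lift whose constituent of weight $c_0$ is $\Sigma^\vee$;
\item $(\Pi,\Sigma)$ is distinguished.
\end{enumerate}
For arbitrary tame data, a pole of either function at $Q_0$ is simple and implies \textup{(iii)}.
\end{maintheorem}

\subsection{The test vectors}
At $p$, the proof in \cite{GOR} regards the period as a trilinear form against a reducible principal series. It uses the multiplicity-one theorem of \cite{KMS} and the explicit formulas of \cite{Loe21,LR24}, one for each region. These formulas are continued to the point of reducibility, and purity is used to show that the resulting Euler factors are nonzero. The analytic pairing is also compared with a pairing of level $p^2$. At infinity, the proof relies on Moriyama's evaluation of the archimedean zeta integral.

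Propositions~\ref{prop:real} and~\ref{prop:p} replace these steps. Both exploit the fact that the period is invariant under the first $\SL_2$ in $H$, acting on $\Pi$ alone. At infinity, this lets us push any nonzero value down to the minimal $U(2)$-type. At $p$, this $\SL_2$ acts simply transitively on an open set of Lagrangians. There the period is a Haar integral followed by the duality pairing for $\GL_2$, and the ordinary vector is a characteristic function. The calculation holds at every level $p^n$, and the vectors for (F) and (D) differ by an element of this $\SL_2$.

\subsection{Connection with other works}
Taking the Eisenstein residue inside a $p$-adic pairing goes back to Hida \cite{Hid88}; Loeffler and Zerbes \cite{LZ25} used it to detect distinction. The pairings are those of \cite{LZ21,LR25}. Our reduction to a classical period follows \cite{GOR}, from which we take three ideas: the Eisenstein family overconverges because it is ordinary, the branching kernel is still a polynomial in weight zero, and the Siegel cocycle is multiplication of binary forms. We prove what we need of them, and use no result of \cite{GOR}. In positive weight the period formula is due to \cite{HK92,LPSZ}. The equivalence of (iii) and (iv) is classical.

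The relation \eqref{eq:relation} is an algebraic form of Schmid's differential equations for discrete series; spherical functions for the present pair of groups were studied through differential equations in \cite{Mor99}. The orbit method at $p$ is the usual one \cite{BZ76,Pra90,KMS}. A reduction to $\GL_2$ through the Siegel parabolic also appears in \cite[\S7]{LR24}, and local distinction is studied in \cite{Loe24}. The Euler-factor identities and the value formula of \cite{GOR} are separate results, which we neither use nor reprove.

\subsection{Organization of the paper}
Section~\ref{sec:complex} fixes notation and recalls the complex criterion. Section~\ref{sec:coherent} writes the period as a cup product. Section~\ref{sec:test} contains the two test-vector arguments, and Section~\ref{sec:improved} computes the residue and proves Theorem~\ref{thm:main}.

\section{The degree-eight $L$-function and its period}\label{sec:complex}

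\subsection{Notation}
We write $\doteq$ for equality up to a nonzero factor. Fix an isomorphism $\overline\Q_p\simeq\C$ compatible with the given embeddings of $\overline\Q$.

The symplectic space has basis $e_1,\dots,e_4$, with $(e_1,e_4)=(e_2,e_3)=1$. The two factors of $H\subset G$ act on $W_1=\langle e_1,e_4\rangle$ and $W_2=\langle e_2,e_3\rangle$, and $H$ acts on $\Sigma$ through its second factor. The Siegel parabolic $P_\Si$ is the stabilizer of $\langle e_1,e_2\rangle$. Its Levi $M$ is identified with $\GL_2\times\GL_1$ by the action on this plane and the similitude. Let $B$ be the upper-triangular Borel subgroup, so that $B_H=H\cap B=H\cap P_\Si$. Modulus characters are denoted by $\Delta$, and $\Ind$ is normalized. For $G$ and for $\GL_2$, the group $\Iw(p^n)$ consists of the integral points that are upper triangular modulo $p^n$. Put $\epsilon=\diag(1,-1)$.

\subsection{Discrete series}
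Weights are taken for the torus $SO(2)\times SO(2)$ of $U(2)$, with the sign for which a holomorphic modular form of weight $k$ has weight $k$. The noncompact root vectors are
\[
X_{2,0},\ X_{1,1},\ X_{0,2}\in\fp^+,\qquad X_{-2,0},\ X_{-1,-1},\ X_{0,-2}\in\fp^-.
\]
The vectors $X_{\pm2,0}$ belong to the first factor of $H$, and $X_{0,\pm2}$ to the second.

On $\mathrm{Sp}_4(\R)$ we have $\Pi_\infty=\Pi_1\oplus\Pi_2$. The element $(\epsilon,\epsilon)\in H(\R)$ exchanges the summands and negates weights. The minimal types $\tau_1\subset\Pi_1$ and $\tau_2\subset\Pi_2$ occur once, and have highest weights $(k_1,2-k_2)$ and $(k_2-2,-k_1)$. Every highest weight in $\Pi_1$ is obtained from that of $\tau_1$ by adding roots among $(1,-1),(2,0),(1,1),(0,-2)$ \cite[Theorem 9.20]{Kna}. Hence a type of highest weight $(a,b)$ satisfies
\begin{equation}\label{eq:types}
a\ge k_1\ \text{ if it occurs in }\Pi_1,\qquad b\le-k_1\ \text{ if it occurs in }\Pi_2.
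\end{equation}
Choose nonzero vectors
\[
v_F\in\tau_2,\quad v_D\in\tau_1,\quad f_F\in\Sigma_\infty,\quad f_D\in\Sigma_\infty
\]
of weights $(0,-c_0)$, $(0,c_0)$, $c_0$ and $-c_0$, respectively.

An irreducible representation of $U(2)$ is a space of binary forms twisted by a power of the determinant. Its weight spaces are lines. Multiplication of forms maps $E\otimes E'$ onto the representation whose highest weight is the sum of those of $E$ and $E'$, and it kills no nonzero pure tensor.

\begin{lemma}\label{lem:mult}
Suppose that the highest weights of $E$ and $E'$ have sum $(a,b)$. If $a=k_1$, every $U(2)$-map $E\otimes E'\to\Pi_1$ factors through multiplication. If $b=-k_1$, the same holds for maps to $\Pi_2$.
\end{lemma}

\begin{proof}
The other Clebsch--Gordan constituents have highest weights $(a-l,b+l)$ with $l>0$, and are excluded by \eqref{eq:types}.
\end{proof}

\subsection{Ordinary vectors}\label{ss:ordinary}
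Let $\alpha,\beta,\gamma,\delta$ and $\fa,\fb$ be the Satake parameters of $\Pi_p$ and $\Sigma_p$ in the \emph{unitary} normalization, with $\alpha\delta=\beta\gamma$. Ordinarity means that they can be ordered so that
\begin{equation}\label{eq:slopes}
\begin{gathered}
v_p(\delta)=-v_p(\alpha)=\tfrac12(k_1+k_2-3),\\
v_p(\gamma)=-v_p(\beta)=v_p(\fb)=-v_p(\fa)=\tfrac12(k_1-k_2+1).
\end{gathered}
\end{equation}
In particular $v_p(\delta)>v_p(\gamma)>0$. Let $\chi$ be the unramified character of the diagonal torus taking the values $\alpha,\beta,\gamma,\delta$ at
\[
\diag(1,1,p,p),\quad\diag(1,p,1,p),\quad\diag(p,1,p,1),\quad\diag(p,p,1,1).
\]
An irreducible unramified generic representation is a full principal series \cite[Appendix A]{RS07}, so $\Pi_p=\Ind_B^G\chi$.

For $n\ge1$, let $\phi_n\in\Pi_p$ be the $\Iw(p^n)$-invariant function supported on $B\Iw(p^n)$ with $\phi_n(1)=1$. On the lower unipotent group $\overline N$ it is the characteristic function of $\overline N_n=\overline N\cap\Iw(p^n)$. Let $t$ be $\diag(1,1,p,p)$ or $\diag(1,p,p,p^2)$. Decomposing $\overline N_n$ into cosets of $t\overline N_nt^{-1}$ gives
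\[
[\Iw(p^n)\,t\Iw(p^n)]\,\phi_n=(\Delta_B^{1/2}\chi)(t)\,\phi_n.
\]
These are the ordinary eigenvalues $p^{3/2}\alpha$ and $p^2\alpha\beta$ of the dual Siegel and Klingen operators. The finite-slope part of $\Pi_p^{\Iw(p^n)}$ embeds in the Jacquet module \cite[\S4.1]{Cas}, whose characters are distinct by \eqref{eq:slopes}. Thus $\phi_n$ spans the ordinary eigenspace of these operators.

On $\Sigma_p^{\Iw(p)}$ the operator $U_p$ has eigenvalues $p^{1/2}\fa$ and $p^{1/2}\fb$. Let $y_p$ be an eigenvector for the ordinary eigenvalue $p^{1/2}\fa$.

\subsection{The complex criterion}
The following result is known. We include a proof which evaluates no archimedean integral.

\begin{prop}\label{prop:complex}
Under \ref{H3}, the pair $(\Pi,\Sigma)$ is distinguished if and only if $\Pi$ is a Yoshida lift having $\Sigma^\vee$ as a constituent.
\end{prop}

\begin{proof}
The representation $\Pi$ has a transfer to $\GL_4$ compatible with all local parameters. It is cuspidal unless $\Pi$ is a Yoshida lift, in which case it is the isobaric sum of the constituents \cite[Theorem 2.4]{AS06}, \cite[\S12]{GT11}. A partial Rankin--Selberg $L$-function of two unitary cuspidal representations does not vanish at $s=1$, and has a pole there exactly when they are contragredient \cite{JS81,Sha81}. So the Yoshida condition is equivalent to a pole of $L^S(s,\Pi\times\Sigma)$ at $s=1$, for any large finite set $S$ of places.

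Let $Z(s)$ be Novodvorsky's integral, obtained by inserting in $\cI(\Psi,F)$ the Eisenstein series $E(h_1,s,\varphi)$ of a Schwartz function $\varphi$ on $\A^2$. For factorizable data that are spherical outside $S$, one has \cite[Propositions 2.5, 3.1 and \S3.2]{Mor09}
\[
\Res_{s=1}Z(s)\doteq\widehat\varphi(0)\,\cI(\Psi,F),\qquad
Z(s)=L^S(s,\Pi\times\Sigma)\prod_{v\in S}Z_v(s).
\]
It suffices to show, for each $v$, that the local integrals $Z_v(s)$ are holomorphic at $s=1$ and do not all vanish there. For finite $v$ they generate the same fractional ideal as $L(s,\Pi_v\times\Sigma_v)$, by \ref{H3}. This is a Rankin--Selberg factor of unitary generic representations, so it is finite and nonzero at $s=1$ \cite{JS81}.

At infinity, write $h_i=\diag(a,1)g_i$, where $g_i\in\SL_2(\R)$ has bottom row $r_i$. In terms of Whittaker functions $W$ and $W'$,
\[
Z_\infty(s)=\int_{\R^2}\int_{\R^2}\int_{\R^\times}W(h)W'(h_2)\varphi(r_1)|a|^{s-2}\,d^\times a\,dr_2\,dr_1.
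\]
On the Iwasawa component of $h$, the simple roots have absolute values $a'=|a|/\|r_2\|^2$ and $b=\|r_2\|/\|r_1\|$. The estimate for tempered Whittaker functions \cite[\S15.2]{Wal92} gives
\[
|W(h)W'(h_2)|\le C\,(a'b)^{2-\varepsilon}(1+a'+b)^{-m}
\]
for all $\varepsilon,m>0$, where $C$ is a product of continuous seminorms of $W$ and $W'$. Hence the integral converges absolutely for $\Re(s)>0$ and is continuous in the smooth data, and its inner integrals are continuous in the outer variables $r_i\ne0$.

Suppose that $Z_\infty(1)=0$ for all $K$-finite data, and hence for all smooth data. Since $\varphi$ is arbitrary, the integral over $(a,r_2)$ vanishes at $g_1=1$. Translating $W$ by the unipotent radical of the Klingen parabolic multiplies that integrand by an arbitrary additive character of $r_2$. By Fourier inversion, the integral over $a$ vanishes at $g_1=g_2=1$. Unipotent translates of $W'$ insert an arbitrary additive character of $a$. Thus $W(1)W'(1)=0$ for all $W$ and $W'$, which is false.
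\end{proof}

\section{The period in coherent cohomology}\label{sec:coherent}

Let $\iota:X_H\to X_G$ be the map of compatible toroidal compactifications, with boundary divisors $D_H$ and $D_G$. Let $X_1,X_2$ be the modular curves attached to the factors of $H$. Put $i_F=2$ and $i_D=1$.

The Siegel classes have degree $i_\diamond$ and coefficients $\cV_\diamond(-D_G)$, where $\cV_\diamond$ is the bundle $[L_{i_\diamond}]$ of \cite[\S5.2]{LPSZ}. Its smooth sections are $U(2)$-maps from a representation $V_\diamond$ to functions on $G(\Q)\backslash G(\A)$. The highest weights of $V_F$ and $V_D$ are $(k_2-1,3-k_1)$ and $(k_1,4-k_2)$.

Realize $V_\diamond$ as the polynomials in $T$ of degree at most $d=k_1+k_2-4$, with $1$ as lowest weight vector. Set
\begin{equation}\label{eq:exponents}
r_F=k_1-1,\qquad r_D=k_2-2.
\end{equation}
Then $0\le r_\diamond\le d$, because $k_2\ge3$. The vector $T^{r_\diamond}$ has weight $(2,2-c_0)$ in (F) and $(2,c_0)$ in (D). Evaluation on it projects $\iota^*\cV_\diamond$ onto the line bundle of that weight. Since $K_{X_H}=(\omega^2\boxtimes\omega^2)(-D_H)$, we obtain
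\[
q_\diamond:\iota^*(\cV_\diamond(-D_G))\otimes(\mathcal O\boxtimes\omega_\diamond)\longrightarrow K_{X_H},
\qquad\omega_F=\omega^{c_0},\quad\omega_D=\omega^{2-c_0}.
\]
Cohomology realizes $\Pi_f$ and $\Sigma_f$ up to twists by powers of the norm character. With the normalization that makes $q_\diamond$ equivariant, the twists cancel on $H$, since the centre acts trivially on $K_{X_H}$. They only rescale translates of classes, and we suppress them.

We use two standard facts.
\begin{enumerate}[label=(\arabic*)]
\item Subcanonical and canonical cohomology are computed by rapidly decreasing and slowly increasing Dolbeault forms, respectively, compatibly with pullback to $H$. Serre duality is a nonzero multiple of the integral of the wedge product \cite[\S\S2--3]{Har90}, \cite[\S2]{HK92}.
\item In the limit over all levels, the $\Pi_f$-isotypic part of $H^{i_\diamond}(X_G,\cV_\diamond(-D_G))$ is one copy of $\Pi_f$. The class $[x]$ of $x\in\Pi_f$ is represented by the cusp form $\psi_\diamond\otimes x$, for a fixed nonzero
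\[
\psi_\diamond\in\Hom_{U(2)}\bigl(\textstyle\bigwedge^{i_\diamond}\fp^-\otimes V_\diamond,\ \Pi_\infty\bigr);
\]
see \cite[Theorems 5.2 and 5.6(a)]{LPSZ} and \cite{Har90,Su24}. Similarly, $y\in\Sigma_f$ gives a class $[y]\in H^{2-i_\diamond}(X_2,\omega_\diamond)$ represented by $f_\diamond\otimes y$.
\end{enumerate}

\begin{prop}\label{prop:cup}
For $x\in\Pi_f$ and $y\in\Sigma_f$,
\[
\Tr_{X_H}q_\diamond\bigl(\iota^*[x]\cup(\mathbf1\boxtimes[y])\bigr)\doteq\cI(v_\diamond\otimes x,\ f_\diamond\otimes y).
\]
\end{prop}

\begin{proof}
The form $\mathbf1\boxtimes[y]$ is slowly increasing, so the trace is the integral of the wedge product. This form has degree zero in (F). In (D) it is a multiple of $d\bar z_2$, so only the $d\bar z_1$-component of $\iota^*[x]$ contributes. The trace is therefore a nonzero multiple of $\cI(v\otimes x,f_\diamond\otimes y)$, where
\[
v=\psi_F\bigl((X_{-2,0}\wedge X_{0,-2})\otimes T^{r_F}\bigr)
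\quad\text{or}\quad
v=\psi_D(X_{-2,0}\otimes T^{r_D}).
\]
The representations $\bigwedge^2\fp^-$ and $\fp^-$ are irreducible, with highest weights $(-1,-3)$ and $(0,-2)$. Adding the highest weight of $V_\diamond$ gives that of $\tau_{i_\diamond}$. By \eqref{eq:types}, the map $\psi_\diamond$ takes values in $\Pi_{i_\diamond}$. By Lemma~\ref{lem:mult}, it is a nonzero multiple of multiplication onto $\tau_{i_\diamond}$. Hence $v\ne0$. Since $v$ has the weight of $v_\diamond$, we get $v\doteq v_\diamond$.
\end{proof}

\section{Local periods and test vectors}\label{sec:test}

A \emph{local period} at $v$ is an $H(\Q_v)$-invariant functional on $\Pi_v\otimes\Sigma_v$. At infinity we use $K$-finite vectors, and invariance refers to the Lie algebra and the maximal compact subgroup of $H(\R)$.

\subsection{The real place}

\begin{prop}\label{prop:real}
Every nonzero local period $\lambda$ at infinity satisfies $\lambda(v_\diamond\otimes f_\diamond)\ne0$ for $\diamond=F,D$.
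\end{prop}

\begin{proof}
The element $(\epsilon,\epsilon)$ exchanges the two lines in question, so it suffices to treat (D). It also exchanges $\Pi_1$ and $\Pi_2$, so $\lambda$ is nonzero on $\Pi_1\otimes\Sigma_\infty$. The vectors $f_F$ and $f_D$ generate $\Sigma_\infty$ over $\mathfrak{sl}_2$. Hence $\mu=\lambda(\,\cdot\otimes f)$ is nonzero on $\Pi_1$ for some $f\in\{f_F,f_D\}$.

Call the following three root vectors \emph{forbidden}: $X_{2,0}$, $X_{-2,0}$, and whichever of $X_{0,\pm2}$ kills $f$. By invariance, $\mu(X\Pi_1)=0$ for every forbidden $X$.

Let $w_j\in\tau_1$ be a nonzero vector of weight $(j,c_0-j)$, for $2-k_2\le j\le k_1$. Apply Lemma~\ref{lem:mult} to the action map $\fp^-\otimes\tau_1\to\Pi_1$. It gives
\begin{equation}\label{eq:relation}
X_{-2,0}\,w_{j+1}\doteq X_{-1,-1}\,w_j\doteq X_{0,-2}\,w_{j-1},
\end{equation}
where a term is omitted if its index is out of range.

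The module $\Pi_1$ is spanned by the vectors $Yw_j$, where $Y$ is a product of noncompact root vectors. Choose one with $\mu(Yw_j)\ne0$ and with $Y$ as short as possible. Commutators of noncompact root vectors lie in the complexified Lie algebra of $U(2)$, which preserves $\tau_1$. So reordering $Y$ changes $Yw_j$ by shorter terms, and does not change $\mu(Yw_j)$. Consequently no shortest choice contains a forbidden factor.

Suppose that $f=f_F$. Then $X_{0,-2}$ is forbidden and $Yw_j$ has weight $(0,-c_0)$. The coordinates of the weight of $w_j$ have sum $c_0>-c_0$, so $Y$ has a factor in $\fp^-$. This factor must be $X_{-1,-1}$. Move it next to $w_j$ and apply \eqref{eq:relation}; at least one of $w_{j\pm1}$ exists. We obtain a shortest choice with a forbidden factor, a contradiction.

Thus $f=f_D$, and $X_{0,2}$ is forbidden. We may write $Y=X_{1,1}^aX_{-1,-1}^bX_{0,-2}^e$. The weight of $Yw_j$ is $(0,c_0)$, so
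\[
a=b+e,\qquad j=-e\le0.
\]
In particular $w_{j+1}$ and $w_{j+2}$ exist. If $b>0$ or $e>0$, then \eqref{eq:relation} replaces $X_{-1,-1}w_j$ by $X_{-2,0}w_{j+1}$, or $X_{0,-2}w_j$ by $X_{-2,0}w_{j+2}$. This again produces a forbidden factor. Hence $Y=1$ and $j=0$, and $w_0\doteq v_D$.
\end{proof}

\subsection{The place $p$}
The $p$-adic pairings translate the Siegel class by elements $u_F,u_D\in G(\Z_p)$, denoted $\hat\tau$ and $\tau^\sharp$ in \cite{GOR}. We need only their first two columns:
\[
u_Fe_1=e_1+e_2,\quad u_Fe_2=e_4-e_3,\qquad
u_De_1=-e_2-e_4,\quad u_De_2=e_1+e_3.
\]

\begin{prop}\label{prop:p}
Every nonzero local period $\lambda$ at $p$ satisfies $\lambda(u_\diamond\phi_n\otimes y_p)\ne0$ for $\diamond=F,D$ and all $n\ge1$.
\end{prop}

\begin{proof}
Let $w\in\SL(W_1)$ send $e_1$ to $e_4$ and $e_4$ to $-e_1$. Then $u_De_i=-wu_Fe_i$ for $i=1,2$, so $u_D\in wu_FB(\Z_p)$. As $w$ acts trivially on $\Sigma_p$ and $B(\Z_p)$ fixes $\phi_n$, the two values are equal. Put $u=u_F$.

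Write $\Pi_p=\Ind_{P_\Si}^G\rho$, where $\rho=\Ind_{B\cap M}^M\chi$ is irreducible because $\Pi_p$ is. Identify $P_\Si\backslash G$ with the set of Lagrangians by $g\mapsto g^{-1}\langle e_1,e_2\rangle$. A Lagrangian is either the sum of a line in $W_1$ and a line in $W_2$, or the graph of an anti-symplectic isomorphism $W_1\to W_2$. Those of the first kind form the closed orbit $B_H\backslash H$. The graphs form an open orbit, on which $\SL(W_1)$ acts simply transitively. It contains $L=u\langle e_1,e_2\rangle$, the graph of $e_1\mapsto e_2$, $e_4\mapsto-e_3$. Let $\Pi_p^0$ be the space of sections supported on the open orbit.

\smallskip\noindent\emph{The closed orbit.}
Suppose that $\lambda$ vanishes on $\Pi_p^0\otimes\Sigma_p$. Then it factors through restriction to the closed orbit, and Frobenius reciprocity gives a nonzero $B_H$-map
\[
\Delta_{P_\Si}^{1/2}\rho\otimes\Sigma_p\longrightarrow\Delta_{B_H}.
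\]
The unipotent radical of $B_H$ acts trivially on $\rho$, so this map factors through the Jacquet module of $\Sigma_p$. The element $\diag(p,p,1,1)$ is central in $M$. It acts on $\Delta_{P_\Si}^{1/2}\rho$ by $p^{-3/2}\delta$, on the Jacquet module with eigenvalues $p^{-1/2}\fa$ and $p^{-1/2}\fb$, and on the target by $p^{-2}$. Thus $\delta\fa=1$ or $\delta\fb=1$, contrary to \eqref{eq:slopes}.

\smallskip\noindent\emph{The open orbit.}
Define a representation of $\GL_2(\Q_p)$ by $\sigma_0(A)=\rho(A,\det A)$. It is the principal series $\Ind(\chi_1\boxtimes\chi_2)$ with $\chi_1(p)=\gamma$ and $\chi_2(p)=\beta$. It is irreducible, since the elements $(A,\det A)$ and the centre generate $M$. The formula $\widetilde\phi(g)=\phi(u^{-1}(g,1))$ identifies $\Pi_p^0$ with $C_c^\infty(\SL_2(\Q_p),\sigma_0)$, and $\SL(W_1)$ acts by right translation. By uniqueness of Haar measure,
\begin{equation}\label{eq:open}
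\lambda(\phi\otimes y)=\Bigl\langle\int_{\SL_2(\Q_p)}\widetilde\phi(g)\,dg,\ \epsilon y\Bigr\rangle
\qquad(\phi\in\Pi_p^0)
\end{equation}
for a bilinear form on $\sigma_0\times\Sigma_p$. This form is nonzero by the previous step.

For $A\in\GL_2(\Q_p)$, the element $(A,\epsilon A\epsilon)\in H$ stabilizes $L$ and acts by $A$ in the basis $ue_1,ue_2$. Since $\Delta_{P_\Si}(A,\det A)=1$, it sends $\widetilde\phi(g)$ to $\sigma_0(A)\widetilde\phi(A^{-1}gA)$. Conjugation by $A$ preserves $dg$, so the bilinear form is $\GL_2(\Q_p)$-invariant. We may therefore identify
\[
\Sigma_p=\sigma_0^\vee=\Ind(\chi_1^{-1}\boxtimes\chi_2^{-1}),\qquad
\langle y',y\rangle=\int_{\GL_2(\Z_p)}y'(k)y(k)\,dk.
\]
In particular $\{\fa,\fb\}=\{\gamma^{-1},\beta^{-1}\}$, and \eqref{eq:slopes} forces $\fa=\gamma^{-1}$.

\smallskip\noindent\emph{The ordinary vectors.}
The section $u\phi_n$ is supported on the Lagrangians congruent to $L$ modulo $p^n$. These are the translates of $L$ by the principal congruence subgroup $\Gamma_n$ of $\SL_2(\Z_p)$. For $g\in\Gamma_n$, the element $u^{-1}(g,1)u$ fixes $\phi_n$. Thus $\widetilde{u\phi_n}$ is the characteristic function of $\Gamma_n$ times the vector $\phi_n(1)\in\sigma_0$. On $\GL_2(\Z_p)$, this vector is the characteristic function of $\Iw(p^n)$. Since $y_p$ is fixed by $\Iw(p)$, which contains $\epsilon$, formula \eqref{eq:open} gives
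\[
\lambda(u\phi_n\otimes y_p)=\operatorname{vol}(\Gamma_n)\operatorname{vol}(\Iw(p^n))\,y_p(1).
\]
Evaluation at $1$ is a nonzero functional on the plane $\Sigma_p^{\Iw(p)}$, and
\[
(U_py)(1)=p^{1/2}\gamma^{-1}y(1)=p^{1/2}\fa\,y(1).
\]
So it kills the eigenvector belonging to $\fb$, and cannot also kill $y_p$.
\end{proof}

\subsection{The global period}

\begin{cor}\label{cor:global}
Suppose that $(\Pi,\Sigma)$ is distinguished, and let $x^p\in\Pi_f^p$ and $y^p\in\Sigma_f^p$ be nonzero. There is $\gamma_0\in G(\A_f^p)$ such that, for $\diamond=F,D$ and all $n\ge1$,
\[
\cI(v_\diamond\otimes u_\diamond\phi_n\otimes\gamma_0x^p,\ f_\diamond\otimes y_p\otimes y^p)\ne0.
\]
\end{cor}

\begin{proof}
The translates of $x^p$ and $y^p$ span $\Pi_f^p$ and $\Sigma_f^p$. So $\cI$ is nonzero on a pure tensor whose components away from $p\infty$ are $gx^p$ and $ay^p$, for some $g$ and $a$. Translating by the inverse of $(\diag(\det a,1),a)\in H(\A_f^p)$ replaces them by $\gamma_0x^p$ and $y^p$. With the finite components fixed, $\cI$ is a nonzero local period at infinity, and Proposition~\ref{prop:real} applies. With the new components at infinity fixed, it is a nonzero local period at $p$, and Proposition~\ref{prop:p} applies.
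\end{proof}

\section{The improved functions and Yoshida lifts}\label{sec:improved}

\subsection{The Eisenstein family}
Let $\mathbf c$ be the modular weight character of $\underline\Sigma$, written additively. The Eisenstein weights in the two regions are $\mathbf t_F=c_0-\mathbf c$ and $\mathbf t_D=\mathbf c-c_0$. Put $\ell(\kappa)=\kappa'(1)$. By \ref{H2}, the function $z=\ell(\mathbf t_D)=-\ell(\mathbf t_F)$ is a coordinate on a small affinoid disc around $Q_0$. Let $R$ be the ring of functions on this disc.

For $N$ prime to $p$, the ordinary Eisenstein family \cite[\S3.1]{LZ25} is
\[
\mathcal E^\flat(\kappa)=\zeta_p(1-\kappa)+\sum_{uv>0,\ p\nmid u}u^{\kappa-1}\operatorname{sign}(u)\,e^{2\pi iv/N}q^{uv}.
\]
If $p^m\equiv1\pmod N$, this expansion is fixed by $U_p^m$. After clearing the denominator of $\zeta_p$, we thus have an ordinary family of Katz forms, and such families are overconvergent \cite[Proposition 6.2]{Pil13}. Hence $\ell(\kappa)\mathcal E^\flat(\kappa)$ is a regular overconvergent family near $\kappa=0$. Only the constant term of $\mathcal E^\flat$ has a pole there, and that pole is simple. The $q$-expansion principle gives
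\begin{equation}\label{eq:eis}
\bigl(z\,\mathcal E^\flat(\mathbf t_\diamond)\bigr)(Q_0)\doteq\mathbf1.
\end{equation}
Projection to the trivial tame character fixes $\mathbf1$, so \eqref{eq:eis} holds for that component as well.

\subsection{The pairings}
Let $\eta$ be the specialization at $P$ of the family class of $\underline\Pi$ in degree $i_\diamond$. Let $\underline g$ be the family class of $\underline\Sigma$ in degree $2-i_\diamond$. The tame data are $N$ and an element $\gamma_0\in G(\A_f^p)$, which may depend on $\diamond$. Up to a unit of $R$, the improved function is by definition
\begin{equation}\label{eq:def}
L_p^{(\diamond),\imp}(\Pi\times\underline\Sigma)=\bigl\langle\gamma_0\eta,\ \mathcal E^\flat(\mathbf t_\diamond),\ \underline g\bigr\rangle\in z^{-1}R.
\end{equation}
The unit chosen in \cite{GOR} consists of a volume, a Gauss sum and, in (D), a monomial in $p$ and the ordinary eigenvalues. It has no effect on poles.

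We recall the construction of the bracket, from \cite[\S\S5--9]{LZ21} in (F) and \cite[\S\S3--4]{LR25} in (D). Take $X_G$ of level $\Iw(p^n)$ at $p$, with $n$ large. At a sufficiently small level for $H$, consider
\[
j:X_H\longrightarrow X=X_G\times X_1\times X_2,\qquad h\longmapsto(hu_\diamond,\ h_1d_\diamond,\ h_2),
\]
where $d_F=1$ and $d_D=\diag(p^n,1)$. We use the same letters for the adic spaces.

\begin{enumerate}[label=(\alph*)]
\item \emph{Supports.} Each of the three classes lies in a group $H^*_{\cZ\cap\cU}(\cU,-)$, with $\cU$ open and $\cZ$ closed in the corresponding factor of $X$. In degree zero, $\cZ$ is the whole curve. Denote the products of these sets again by $\cU$ and $\cZ$. Their radii are chosen so that $j^{-1}\cZ\subset j^{-1}\cU$; see \cite[\S\S5--6]{LZ21} and \cite[Proposition 3.8]{LR25}.

\item \emph{Coefficients.} The class $\eta$ has coefficients $\mathcal D(-D_G)$. Here $\mathcal D$ is a sheaf of distributions, dual to a space of analytic functions of $T$ containing $V_\diamond$. Restriction to polynomials is a morphism $\mathcal D\to\cV_\diamond$. The analytic sheaves are built from reductions of the algebraic torsors. The reductions for $H$ and $G$ differ by a unipotent element of $M$, which carries each weight vector $T^r$ to $(1+T)^r$. Evaluation of distributions on the kernel
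\[
(1+T)^{r_\diamond-\mathbf t_\diamond}
\]
maps the pullback of the product $\mathcal F$ of the three coefficient sheaves to $K_{X_H}\widehat\otimes R$; the exponent is determined by this target. See \cite[\S\S7 and 8.3]{LZ21} and \cite[Lemma 4.7 and Proposition 4.11]{LR25}.

\item \emph{Trace.} The bracket is the image of the external product of the three classes under
\begin{align*}
H^2_{\cZ\cap\cU}(\cU,\mathcal F)&\longrightarrow H^2_{j^{-1}\cZ}(j^{-1}\cU,K_{X_H}\widehat\otimes R)=H^2_{j^{-1}\cZ}(X_H,K_{X_H}\widehat\otimes R)\\
&\longrightarrow H^2(X_H,K_{X_H}\widehat\otimes R)\xrightarrow{\ \Tr\ }R.
\end{align*}
The equality is excision. The bracket is multilinear and commutes with base change \cite[Theorem 9.6.2]{LZ21}, \cite[Theorem 4.12]{LR25}. In particular, \eqref{eq:def} is the fibre over $P$ of the three-variable function.
\end{enumerate}

On each factor $X'$ of $X$, the classicality isomorphisms of \cite[\S\S5--6]{BP21} and \cite[Theorem 5.13]{BP22} are induced by the maps
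\begin{equation}\label{eq:control}
H^*_{\cZ\cap\cU}(\cU,-)\longleftarrow H^*_{\cZ}(X',-)\longrightarrow H^*(X',-),
\end{equation}
preceded on $X_G$ by $\mathcal D\to\cV_\diamond$. They respect Hecke operators, tame translation and change of level. The control hypothesis in \ref{H2} says that $\eta$ and $\underline g(Q_0)$ correspond in this way to nonzero classical ordinary eigenclasses of $\Pi$ and $\Sigma$. The relevant operators are the dual Siegel and Klingen operators for $\Pi$, and $U_p$ for $\Sigma$. By Section~\ref{ss:ordinary}, the classical classes attached to $\gamma_0\eta$ and $\underline g(Q_0)$ are therefore
\[
[\phi_n\otimes\gamma_0x^p]\qquad\text{and}\qquad[y_p\otimes y^p],
\]
for nonzero vectors $x^p\in\Pi_f^p$ and $y^p\in\Sigma_f^p$ independent of $\gamma_0$.

\subsection{The residue and the pole criterion}

\begin{prop}\label{prop:residue}
For all tame data, $L_p^{(\diamond),\imp}(\Pi\times\underline\Sigma)$ has at most a simple pole at $Q_0$, and
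\[
\Res_{z=0}L_p^{(\diamond),\imp}(\Pi\times\underline\Sigma)\doteq
\cI(v_\diamond\otimes u_\diamond\phi_n\otimes\gamma_0x^p,\ f_\diamond\otimes y_p\otimes y^p).
\]
\end{prop}

\begin{proof}
The family $z\mathcal E^\flat(\mathbf t_\diamond)$ is regular, so the pole is at most simple. By (c) and \eqref{eq:eis}, the residue is a nonzero multiple of $\langle\gamma_0\eta,\mathbf1,\underline g(Q_0)\rangle$.

At $Q_0$ the kernel in (b) is $(1+T)^{r_\diamond}$. By \eqref{eq:exponents} it is a polynomial of degree at most $d$, namely the translate of $T^{r_\diamond}\in V_\diamond$. So the coefficient map is $\mathcal D\to\cV_\diamond$ followed by $q_\diamond$.

Lift the Siegel and cuspidal elliptic classes to the middle term of \eqref{eq:control}. The constant $\mathbf1$ is already a global section on $X_1$. The external product of these three classes is an element
\[
\xi\in H^2_{\cZ}\bigl(X,\ \cV_\diamond(-D_G)\boxtimes\mathcal O\boxtimes\omega_\diamond\bigr).
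\]
Consider $q_\diamond j^*\xi\in H^2_{j^{-1}\cZ}(X_H,K_{X_H})$. Pullback commutes with restriction to $\cU$, so this is the class whose trace is taken in (c). Pullback also commutes with forgetting supports, and $d_\diamond$ fixes $\mathbf1$. Its image in $H^2(X_H,K_{X_H})$ is therefore the algebraic class
\[
q_\diamond\bigl(\iota^*[u_\diamond\phi_n\otimes\gamma_0x^p]\cup(\mathbf1\boxtimes[y_p\otimes y^p])\bigr).
\]
Proposition~\ref{prop:cup} computes the trace of this class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Sigma^\vee$ has weight $c_0$, Proposition~\ref{prop:complex} shows that (iii) and (iv) are equivalent. For any tame data, Proposition~\ref{prop:residue} shows that a pole of either function is simple and implies (iv). Conversely, assume (iv), and choose $\gamma_0$ in each region by Corollary~\ref{cor:global}. Both residues are then nonzero by Proposition~\ref{prop:residue}, so (i) and (ii) hold.
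\end{proof}

\begin{rk}
Hypothesis \ref{H3} enters only in Proposition~\ref{prop:complex}. The equivalence of (i), (ii) and (iv) therefore holds without it. The proof of Proposition~\ref{prop:p} also shows that distinction forces $\gamma\fa=1$. In the unitary normalization, this is the vanishing of the Euler factor that the improved functions omit.
\end{rk}

\begin{thebibliography}{LPSZ21}

\bibitem[AS06]{AS06} M.~Asgari and F.~Shahidi, \emph{Generic transfer from $\GSp(4)$ to $\GL(4)$}, Compos. Math. \textbf{142} (2006), 541--550.

\bibitem[BZ76]{BZ76} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[BP21]{BP21} G.~Boxer and V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[BP22]{BP22} G.~Boxer and V.~Pilloni, \emph{Higher Hida and Coleman theories on the modular curve}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

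\bibitem[Cas95]{Cas} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[GT11]{GT11} W.~T. Gan and S.~Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. \textbf{173} (2011), 1841--1882.

\bibitem[GOR26]{GOR} A.~Gutierrez Terradillos, L.~Omil-Pazos and \'O.~Rivero, \emph{Exceptional zeros for $\GSp(4)\times\GL(2)$ and Yoshida lifts}, arXiv:2611.25278.

\bibitem[Har90]{Har90} M.~Harris, \emph{Automorphic forms of $\bar\partial$-cohomology type as coherent cohomology classes}, J. Differential Geom. \textbf{32} (1990), 1--63.

\bibitem[HK92]{HK92} M.~Harris and S.~Kudla, \emph{Arithmetic automorphic forms for the nonholomorphic discrete series of $\GSp(2)$}, Duke Math. J. \textbf{66} (1992), 59--121.

\bibitem[Hid88]{Hid88} H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms.~II}, Ann. Inst. Fourier \textbf{38} (1988), no.~3, 1--83.

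\bibitem[JS81]{JS81} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations, I and II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem[KMS03]{KMS} S.~Kato, A.~Murase and T.~Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. \textbf{55} (2003), 1--64.

\bibitem[Kna01]{Kna} A.~W. Knapp, \emph{Representation theory of semisimple groups}, Princeton University Press, 2001.

\bibitem[Loe21]{Loe21} D.~Loeffler, \emph{On some zeta-integrals for unramified representations of $\GSp(4)$}, arXiv:2106.16076.

\bibitem[Loe24]{Loe24} D.~Loeffler, \emph{On local zeta-integrals for $\GSp(4)$ and $\GSp(4)\times\GL(2)$}, New York J. Math. \textbf{30} (2024), 1--23.

\bibitem[LPSZ21]{LPSZ} D.~Loeffler, V.~Pilloni, C.~Skinner and S.~L. Zerbes, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp(4)$}, Duke Math. J. \textbf{170} (2021), 4033--4121.

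\bibitem[LR24]{LR24} D.~Loeffler and \'O.~Rivero, \emph{Algebraicity of $L$-values for $\GSp_4\times\GL_2$ and $\GSp_4\times\GL_2\times\GL_2$}, Q. J. Math. \textbf{75} (2024), 391--412.

\bibitem[LR25]{LR25} D.~Loeffler and \'O.~Rivero, \emph{On $p$-adic $L$-functions for $\GSp_4\times\GL_2$}, Pacific J. Math. \textbf{335} (2025), 373--400.

\bibitem[LZ21]{LZ21} D.~Loeffler and S.~L. Zerbes, \emph{On the Bloch--Kato conjecture for $\GSp(4)\times\GL(2)$}, arXiv:2106.14511.

\bibitem[LZ25]{LZ25} D.~Loeffler and S.~L. Zerbes, \emph{Poles of $p$-adic Asai $L$-functions and distinguished representations}, arXiv:2501.11472.

\bibitem[Mor99]{Mor99} T.~Moriyama, \emph{Spherical functions with respect to the semisimple symmetric pair $(\mathrm{Sp}(2,\R),\SL(2,\R)\times\SL(2,\R))$}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 127--179.

\bibitem[Mor09]{Mor09} T.~Moriyama, \emph{$L$-functions for $\GSp(2)\times\GL(2)$: archimedean theory and applications}, Canad. J. Math. \textbf{61} (2009), 395--426.

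\bibitem[Pil13]{Pil13} V.~Pilloni, \emph{Overconvergent modular forms}, Ann. Inst. Fourier \textbf{63} (2013), 219--239.

\bibitem[Pra90]{Pra90} D.~Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\varepsilon$-factors}, Compositio Math. \textbf{75} (1990), 1--46.

\bibitem[RS07]{RS07} B.~Roberts and R.~Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.

\bibitem[Sha81]{Sha81} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[Su24]{Su24} J.~Su, \emph{Coherent cohomology of Shimura varieties and automorphic forms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024), 1039--1099.

\bibitem[Wal92]{Wal92} N.~R. Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\end{thebibliography}
\end{document}
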